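\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\RL}{\mathrm{R}}

\begin{document}

\title[A symbol map for random walks]{A symbol map for Toeplitz C*-algebras \\ of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Dor-On's theorem that the Cuntz C*-algebra of a random walk with the strong ratio limit property is $C(\RL(G,\mu)\times\bT)\otimes\bK(\ell^2(G))$, where $\RL(G,\mu)$ is the ratio-limit space. The isomorphism is the classical Toeplitz symbol map, applied to each summand of the Fock space. We also show that the uniqueness theorem for equivariant quotients which was deduced from this computation holds for the Cuntz algebra, but not for the Toeplitz algebra.
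\end{abstract}

\maketitle

\section{Introduction}

Many C*-algebras arise by taking an algebra of shift operators and dividing out an ideal of compact perturbations. The basic example is the algebra of the unilateral shift, whose quotient by the compact operators is the algebra of continuous functions on the unit circle $\bT$ \cite{Cob67}. Dor-On and Markiewicz \cite{DOM14, DOM17} studied algebras of weighted shifts built from a stochastic matrix. For a finite irreducible matrix they found that the quotient consists of the continuous matrix-valued functions on $\bT$ \cite[Theorem 2.1]{DOM17}.

In \cite{DO21}, Dor-On considered the random walk $P$ of a finitely supported measure $\mu$ on a countable group $G$. He attached to it a Toeplitz algebra $\T(G,\mu)$ and a quotient $\cO(G,\mu)$, the Cuntz algebra, and computed the latter under the following hypothesis on the $m$-step transition probabilities $P^{(m)}_{x,y}$.

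\begin{Def}
The walk $P$ has the \emph{strong ratio limit property} (SRLP) when, for any $x,y,z\in G$, the ratios $P^{(m)}_{x,z}/P^{(m)}_{y,z}$ converge as $m\to\infty$.
\end{Def}

These limits determine a compact space $\RL(G,\mu)$, the \emph{ratio-limit space}, which has been studied further in \cite{Woe21, DDG23, DGP26}. Our purpose is to give a simpler proof of the main theorem of \cite{DO21}, which is Theorem 1.2 (and Theorem 4.10) there.

\begin{Thm}[Dor-On] \label{t:main}
For every finitely supported random walk $(G,\mu)$ with SRLP,
$$
\cO(G,\mu)\cong C(\RL(G,\mu)\times\bT)\otimes\bK(\ell^2(G)).
$$
\end{Thm}

The original proof, which is the only earlier one we know of, works inside the quotient. It enlarges $\T(G,\mu)$, establishes a formula for the quotient norm, and constructs several families of auxiliary operators with the help of functional calculus. It then verifies their relations modulo compact operators and identifies the spectrum of a commutative corner. It also relies on a ratio limit theorem of Gerl \cite{Ger78}.

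We instead map $\T(G,\mu)$ directly to the function algebra. On each summand of the Fock space, $\T(G,\mu)$ acts by elements of the stabilized classical Toeplitz algebra, so we can take symbols. The kernel of the resulting homomorphism is, by definition, the ideal that gives $\cO(G,\mu)$, and three products of generators determine its range. No relations, norms or spectra have to be computed, and Gerl's theorem is not needed. The tools are the classical Toeplitz extension and the Stone--Weierstrass theorem.

Two ingredients are shared with the earlier work. The convergence of the weights on each summand is the idea behind \cite[Proposition 4.7]{DO21}, and goes back to \cite[Section 5]{DOM14} for finite matrices. The Stone--Weierstrass theorem is also applied to a corner in \cite{DO21}. No result of these papers is assumed here.

The computation is applied in \cite[Theorem 1.3]{DO21} to symmetric aperiodic walks on non-elementary hyperbolic groups. The assertion there is that $C(\partial G\times\bT)\otimes\bK(\ell^2(G))$ is the unique smallest $G\times\bT$-equivariant quotient of $\T(G,\mu)$, where $\partial G$ is the Gromov boundary. This application needs a correction. We prove it with $\cO(G,\mu)$ in place of $\T(G,\mu)$ (Corollary \ref{c:unique}), and show that it is false for $\T(G,\mu)$ itself (Proposition \ref{p:nonunique}).

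Three sections follow. Section \ref{s:walks} describes the ratio-limit space, and Section \ref{s:symbol} defines the algebras and proves Theorem \ref{t:main}. Section \ref{s:symmetry}, which plays no part in that proof, treats equivariant quotients.

\section{Random walks and the ratio-limit space.} \label{s:walks}

Throughout, $G$ is a countable group with identity $e$, and $\mu$ is a probability measure whose support is finite and generates $G$ as a semigroup. We put $\bN=\{0,1,2,\dots\}$ and $P^{(n)}_{x,y}=\mu^{*n}(x^{-1}y)$ for $n\in\bN$. By irreducibility, the \emph{spectral radius} $\rho=\limsup_m (P^{(m)}_{x,y})^{1/m}$ does not depend on $x$ and $y$.

We assume SRLP from now on. As in \cite{DO21}, this includes that the ratios are eventually defined, so that for any given $x,y$ we have $P^{(m)}_{x,y}>0$ for all large $m$. The \emph{ratio-limit kernel} is
$$
H(x,z)=\lim_{m\to\infty}\frac{P^{(m)}_{x,z}}{P^{(m)}_{e,z}}.
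$$
It is strictly positive because the reciprocal ratios also converge, and $H(e,z)=1$.

\begin{Prop} \label{p:limit}
For all $x,y,z\in G$ and $n\in\bN$,
\begin{equation} \label{e:limit}
\lim_{m\to\infty}\frac{P^{(n)}_{x,y}P^{(m)}_{y,z}}{P^{(n+m)}_{x,z}}=\frac{P^{(n)}_{x,y}}{\rho^n}\cdot\frac{H(y,z)}{H(x,z)}.
\end{equation}
Moreover, for each $x$ there are constants with $0<c_x\le H(x,z)\le C_x$ for all $z$.
\end{Prop}

\begin{proof}
Since $\mu$ has finite support,
$$
\frac{P^{(m+1)}_{e,z}}{P^{(m)}_{e,z}}=\sum_{x}\mu(x)\frac{P^{(m)}_{x,z}}{P^{(m)}_{e,z}}\longrightarrow\sum_x\mu(x)H(x,z)>0 .
$$
When successive ratios of a sequence converge, its $m$-th roots have the same limit, so this limit is $\rho$. Hence $P^{(n+m)}_{x,z}\sim\rho^nH(x,z)P^{(m)}_{e,z}$, while $P^{(m)}_{y,z}\sim H(y,z)P^{(m)}_{e,z}$. This gives \eqref{e:limit}.

The limit \eqref{e:limit} is at most $1$, as $P^{(n)}_{x,y}P^{(m)}_{y,z}\le P^{(n+m)}_{x,z}$. Applying this to the pairs $(x,e)$ and $(e,x)$, with $n$ large, gives $0<P^{(n)}_{x,e}/\rho^n\le H(x,z)\le\rho^n/P^{(n)}_{e,x}$.
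\end{proof}

The group $G$ acts on positive functions $\xi$ on $G$ with $\xi(e)=1$ by $(g\xi)(x)=\xi(g^{-1}x)/\xi(g^{-1})$. This action is continuous for pointwise convergence, and $gH(\cdot,z)=H(\cdot,gz)$ by translation invariance of $P$. The stabilizer of $H(\cdot,e)$ is the \emph{ratio-limit radical} $R_\mu$. Thus $zR_\mu\mapsto H(\cdot,z)$ identifies $G/R_\mu$ with a subset of the compact cube $\prod_x[c_x,C_x]$.

In \cite[Definition 3.4]{DO21}, the \emph{ratio-limit space} is the completion of $G/R_\mu$ in the metric $\sum_x 2^{-\phi(x)}C_x^{-1}|\xi(x)-\xi'(x)|$, where $\phi$ enumerates $G$. This metric induces the product topology on the cube, so the completion is the closure
\begin{equation} \label{e:space}
\RL=\RL(G,\mu)=\overline{\{H(\cdot,z)\mid z\in G\}}\subseteq\prod_{x\in G}[c_x,C_x].
\end{equation}
We write $H_x\in C(\RL)$ for the coordinate function $\xi\mapsto\xi(x)$. These functions are strictly positive and separate the points of $\RL$, and $H_e=1$.

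\section{Toeplitz quotients and the symbol map.} \label{s:symbol}

We first recall the algebras of \cite[Section 4]{DO21}. For $z\in G$, let $\F_{P,z}$ be the Hilbert space with orthonormal basis $\{e^{(m)}_{x,z}\mid x\in G,\ m\in\bN,\ P^{(m)}_{x,z}>0\}$. The Fock space is $\F_P=\bigoplus_z\F_{P,z}$. Whenever $P^{(n)}_{x,y}>0$, the formula
$$
S^{(n)}_{x,y}\,e^{(m)}_{y',z}=\delta_{y,y'}\sqrt{\frac{P^{(n)}_{x,y}P^{(m)}_{y,z}}{P^{(n+m)}_{x,z}}}\;e^{(n+m)}_{x,z}
$$
defines a contraction on $\F_P$ which is reduced by every $\F_{P,z}$.

\begin{Def}
The \emph{Toeplitz algebra} $\T(G,\mu)$ is the C*-algebra generated by the operators $S^{(n)}_{x,y}$. Its elements whose restriction to every $\F_{P,z}$ is compact form an ideal $\J(G,\mu)$, and the \emph{Cuntz algebra} is $\cO(G,\mu)=\T(G,\mu)/\J(G,\mu)$.
\end{Def}

Write $\bK=\bK(\ell^2(G))$ for the compact operators on $\ell^2(G)$, with matrix units $E_{x,y}$. Let $v$ be the unilateral shift on $\ell^2(\bN)$, and let $u\in C(\bT)$ be the function $u(\zeta)=\zeta$. The classical Toeplitz extension \cite{Cob67} says that $C^*(v)$ contains the compact operators, and that they form the kernel of a $*$-homomorphism $C^*(v)\to C(\bT)$ with $v\mapsto u$. Tensoring with $\bK$ preserves exactness (see \cite[Sections 3.5 and 6.5]{Mur90} for both facts), so we have the exact sequence
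\begin{equation} \label{e:toeplitz}
0\longrightarrow\bK(\ell^2(\bN)\otimes\ell^2(G))\longrightarrow C^*(v)\otimes\bK\overset{\sigma}{\longrightarrow}C(\bT)\otimes\bK\longrightarrow0 .
\end{equation}

Regard $H_x$ and $u$ as functions on $\RL\times\bT$, and put
$$
s^{(n)}_{x,y}=\sqrt{H_y/H_x}\;u^n\otimes E_{x,y}\in C(\RL\times\bT)\otimes\bK .
$$
The following is Theorem \ref{t:main}, with the isomorphism made explicit.

\begin{Thm} \label{t:symbol}
There is a surjective $*$-homomorphism $\Phi:\T(G,\mu)\to C(\RL\times\bT)\otimes\bK$ with kernel $\J(G,\mu)$, such that
\begin{equation} \label{e:symbol}
\Phi(S^{(n)}_{x,y})=\sqrt{\rho^{-n}P^{(n)}_{x,y}}\;s^{(n)}_{x,y}.
\end{equation}
\end{Thm}

\begin{proof}
\emph{The map and its kernel.} Fix $z\in G$. View $\F_{P,z}$ as a subspace of $\ell^2(\bN)\otimes\ell^2(G)$ by $e^{(m)}_{x,z}\mapsto\delta_m\otimes\delta_x$, and let $\pi_z(T)=T|_{\F_{P,z}}\oplus0$. This is a $*$-representation of $\T(G,\mu)$, and
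$$
\pi_z(S^{(n)}_{x,y})=v^nD\otimes E_{x,y},
$$
where $D$ is the diagonal operator with $m$-th entry $(P^{(n)}_{x,y}P^{(m)}_{y,z}/P^{(n+m)}_{x,z})^{1/2}$, read as $0$ when $P^{(m)}_{y,z}=0$. By \eqref{e:limit} these entries converge, so $D$ is a scalar plus a compact operator. Hence $\pi_z$ takes values in $C^*(v)\otimes\bK$, and
\begin{equation} \label{e:fibre}
\sigma\pi_z(S^{(n)}_{x,y})=\sqrt{\frac{P^{(n)}_{x,y}}{\rho^n}\cdot\frac{H(y,z)}{H(x,z)}}\;u^n\otimes E_{x,y}.
\end{equation}
Define the $*$-homomorphism
$$
\Phi:\T(G,\mu)\to\ell^\infty(G,C(\bT)\otimes\bK),\qquad\Phi(T)=(\sigma\pi_z(T))_{z\in G}.
$$
By \eqref{e:toeplitz}, $\Phi(T)=0$ if and only if every $\pi_z(T)$ is compact. That is, $\ker\Phi=\J(G,\mu)$.

The points $H(\cdot,z)$ are dense in $\RL$. Evaluation at them therefore identifies $C(\RL\times\bT)\otimes\bK=C(\RL,C(\bT)\otimes\bK)$ with a C*-subalgebra of $\ell^\infty(G,C(\bT)\otimes\bK)$. Under this identification \eqref{e:fibre} becomes \eqref{e:symbol}. So the range $B$ of $\Phi$ is the C*-subalgebra of $C(\RL\times\bT)\otimes\bK$ generated by the $s^{(n)}_{x,y}$ with $P^{(n)}_{x,y}>0$.

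\emph{Surjectivity.} Given $x,y\in G$, take $n$ so large that $P^{(n)}_{e,x}$, $P^{(n)}_{e,y}$, $P^{(n)}_{e,e}$ and $P^{(n+1)}_{e,e}$ are positive. Then $B$ contains
$$
s^{(n)}_{e,y}\,s^{(n)*}_{e,y}=H_y\otimes E_{e,e}\qquad\text{and}\qquad s^{(n+1)}_{e,e}\,s^{(n)*}_{e,e}=u\otimes E_{e,e}.
$$
The functions $u$ and $H_y$, $y\in G$, separate the points of $\RL\times\bT$ and include $H_e=1$. By the Stone--Weierstrass theorem, $B$ contains $f\otimes E_{e,e}$ for every $f\in C(\RL\times\bT)$. Hence it contains
$$
s^{(n)*}_{e,x}\,(f\otimes E_{e,e})\,s^{(n)}_{e,y}=f\sqrt{H_xH_y}\otimes E_{x,y}.
$$
As $\sqrt{H_xH_y}$ is invertible, $B$ contains $C(\RL\times\bT)\otimes E_{x,y}$ for all $x,y$. These subspaces have dense span, so $B=C(\RL\times\bT)\otimes\bK$.
\end{proof}

\begin{Rmk}
The group law was used only to match \eqref{e:space} with the definition in \cite{DO21}. If \eqref{e:space} is taken as the definition, with any base point in place of $e$, the same proof applies to every irreducible stochastic matrix on a countable set which has SRLP and finitely many non-zero entries in each row.
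\end{Rmk}

\section{Symmetry-uniqueness.} \label{s:symmetry}

For $(g,\zeta)\in G\times\bT$, let $W_{g,\zeta}$ be the unitary $e^{(m)}_{x,z}\mapsto\zeta^me^{(m)}_{gx,gz}$ on $\F_P$. Conjugation by it sends $S^{(n)}_{x,y}$ to $\zeta^nS^{(n)}_{gx,gy}$ and preserves $\J(G,\mu)$. So $G\times\bT$ acts on both $\T(G,\mu)$ and $\cO(G,\mu)$. As in \cite[Section 5]{DO21}, a \emph{unique smallest equivariant quotient} is the quotient by a largest proper invariant ideal. All ideals are closed.

Let $G$ be non-elementary hyperbolic and $P$ symmetric and aperiodic. We use the same three facts as \cite{DO21}. The walk has SRLP, by the local limit theorem of \cite{Gou14}. The space $\partial_{\RL}G=\RL\setminus(G/R_\mu)$ is $G$-equivariantly homeomorphic to the compact space $\partial G$ \cite[Theorem 4.5 and Corollary 6.6]{Woe21}. Every $G$-orbit in $\partial G$ is dense \cite[Section 4]{KB02}.

\begin{Cor} \label{c:unique}
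If $G$ is non-elementary hyperbolic and $P$ is symmetric and aperiodic, then $\cO(G,\mu)$ has a unique smallest $G\times\bT$-equivariant quotient, namely $C(\partial G\times\bT)\otimes\bK$.
\end{Cor}

\begin{proof}
We have $(H_{gy}/H_{gx})(\xi)=(H_y/H_x)(g^{-1}\xi)$. Checking on the generators \eqref{e:symbol}, we see that $(g,\zeta)$ acts on $C(\RL\times\bT)\otimes\bK$ by $f\otimes E_{x,y}\mapsto f(g^{-1}\,\cdot\,,\zeta\,\cdot\,)\otimes E_{gx,gy}$. The proper invariant ideals are therefore the kernels of restriction to $Y\times\bT$, for non-empty closed $G$-invariant $Y\subseteq\RL$. If such a $Y$ meets the dense orbit $G/R_\mu$, it equals $\RL$. Otherwise it lies in $\partial_{\RL}G$, and equals $\partial_{\RL}G$ since orbits there are dense. So $\partial_{\RL}G$ is the smallest such set.
\end{proof}

To pass from $\cO(G,\mu)$ to $\T(G,\mu)$, the last paragraph of the proof of \cite[Theorem 5.1]{DO21} assumes that a proper invariant ideal of $\T(G,\mu)$ has proper image in $\cO(G,\mu)$. We show that this fails for every infinite $G$. The obstruction comes from paths of almost minimal length, which also underlie the $0$-Martin boundary of \cite{DGP26}.

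\begin{Prop} \label{p:nonunique}
If $G$ is infinite and $P$ has SRLP, then $\T(G,\mu)$ has a proper $G\times\bT$-invariant ideal $\I$ with $\I+\J(G,\mu)=\T(G,\mu)$. In particular, $\T(G,\mu)$ has no largest proper invariant ideal.
\end{Prop}

\begin{proof}
Let $|z|$ be the least $m$ with $P^{(m)}_{e,z}>0$. This length is unbounded, since $G$ is infinite and $\mu$ has finite support. It is subadditive, so $|gz|-|z|$ is bounded for each fixed $g$. Call a sequence of basis vectors $\eta_i=e^{(m_i)}_{x,z_i}$, with $x$ independent of $i$, \emph{almost geodesic} if $m_i\to\infty$ and $m_i-|z_i|$ is bounded. Consider the closed left ideal
$$
\I=\{T\in\T(G,\mu)\mid \|T\eta_i\|\to0\text{ for every almost geodesic }(\eta_i)\}.
$$
Let $A$ be a generator, the adjoint of a generator, or some $W_{g,\zeta}$. If $(\eta_i)$ is almost geodesic, then each $A\eta_i$ is a basis vector times a scalar of modulus at most $1$. The basis vectors with non-zero scalar, if there are infinitely many, again form an almost geodesic sequence. So $\|TA\eta_i\|\to0$ for $T\in\I$, which shows that $\I$ is two-sided and invariant. It is proper, because $S^{(0)}_{e,e}$ fixes all the vectors $e^{(|z|)}_{e,z}$.

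Fix $n\ge1$ with $P^{(n)}_{e,e}>0$. We claim that $S^{(n)}_{e,e}\in\I$. This operator kills $e^{(m)}_{x,z}$ unless $x=e$, so consider a basis vector $e^{(m)}_{e,z}$ with $m\geq 1$. Condition the walk $(X_j)$ started at $e$ on the event $X_{n+m}=z$. For every $0\le j\le m$, the conditional probability that $X_j=X_{j+n}$ is
$$
q:=\frac{\sum_wP^{(j)}_{e,w}P^{(n)}_{w,w}P^{(m-j)}_{w,z}}{P^{(n+m)}_{e,z}}=\frac{P^{(n)}_{e,e}P^{(m)}_{e,z}}{P^{(n+m)}_{e,z}}=\|S^{(n)}_{e,e}e^{(m)}_{e,z}\|^2 .
$$
Let $N$ count the multiples $j$ of $n$ in $[0,m]$ with $X_j=X_{j+n}$. Its conditional expectation is at least $qm/n$. Erasing these $N$ loops leaves a path from $e$ to $z$, so $nN\le n+m-|z|$. Therefore $q\le(n+m-|z|)/m$. This tends to $0$ along almost geodesic sequences, which proves the claim.

By Theorem \ref{t:symbol}, $\Phi(\I)$ is an ideal of $C(\RL\times\bT)\otimes\bK$ containing $u^n\otimes E_{e,e}$, so it is the whole algebra. Hence $\I+\J(G,\mu)=\T(G,\mu)$. Both summands are proper invariant ideals, and no proper ideal contains them both.
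\end{proof}

\begin{thebibliography}{99}

\bibitem{Cob67} L. A. Coburn, \emph{The C*-algebra generated by an isometry}, Bull. Amer. Math. Soc. \textbf{73} (1967), 722--726.

\bibitem{DO21} A. Dor-On, \emph{Toeplitz quotient C*-algebras and ratio limits for random walks}, Doc. Math. \textbf{26} (2021), 1529--1556. Statements are cited from arXiv:2104.11565.

\bibitem{DDG23} A. Dor-On, M. Dussaule and I. Gekhtman, \emph{Ratio-limit boundaries for random walks on relatively hyperbolic groups}, arXiv:2303.10769.

\bibitem{DGP26} A. Dor-On, I. Gekhtman and P. Prudnikov, \emph{Space-time boundaries for random walks and their application to operator algebras}, arXiv:2603.05967.

\bibitem{DOM14} A. Dor-On and D. Markiewicz, \emph{Operator algebras and subproduct systems arising from stochastic matrices}, J. Funct. Anal. \textbf{267} (2014), 1057--1120.

\bibitem{DOM17} A. Dor-On and D. Markiewicz, \emph{C*-envelopes of tensor algebras arising from stochastic matrices}, Integral Equations Operator Theory \textbf{88} (2017), 185--227.

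\bibitem{Ger78} P. Gerl, \emph{Wahrscheinlichkeitsma\ss e auf diskreten Gruppen}, Arch. Math. (Basel) \textbf{31} (1978), 611--619.

\bibitem{Gou14} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. \textbf{27} (2014), 893--928.

\bibitem{KB02} I. Kapovich and N. Benakli, \emph{Boundaries of hyperbolic groups}, Contemp. Math. \textbf{296} (2002), 39--93.

\bibitem{Mur90} G. J. Murphy, \emph{C*-algebras and operator theory}, Academic Press, Boston, 1990.

\bibitem{Woe21} W. Woess, \emph{Ratio limits and Martin boundary}, Doc. Math. \textbf{26} (2021), 1501--1528.

\end{thebibliography}

\end{document}
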